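# Resonant periods of the heat–wave system: sharp derivative loss, Hausdorff dimension and growth rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muha, Schwarzacher and Webster showed that the heat–wave system on an ellipse resonates under smooth periodic forcing for a dense $G_\delta$ set of periods. They asked whether this set can have positive measure in some geometry, and how fast resonant solutions grow. We prove that the set has Hausdorff dimension zero in every geometry, and that in dimension $d$ almost every period has loss exponent at most $d$. For almost every ellipse or elliptic cylinder the exponent $d$ is attained, and the periods with loss exactly $\alpha\ge d$ form a set of dimension $(d+1)/(\alpha+1)$. We also determine the optimal growth exponent of forced solutions. For smooth forcing at a period of infinite loss it equals $1$.

## 1. Introduction

### 1.1 Setting

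We use the setting of [MSW]. Let $d\ge2$. A *geometry* consists of bounded connected Lipschitz domains $\Omega,\Omega_W,\Omega_H\subset\mathbb R^d$, where $\Omega_W,\Omega_H\subset\Omega$ are disjoint and $\overline\Omega=\overline{\Omega_W}\cup\overline{\Omega_H}$. The interface $\Gamma=\overline{\Omega_W}\cap\overline{\Omega_H}$ is $C^1$, and $\Gamma_W=\partial\Omega_W\setminus\Gamma$ has positive measure. The heat–wave system is
$$
w_{tt}-\Delta w=f_W\ \text{in }\Omega_W,\qquad u_t-\Delta u=f_H\ \text{in }\Omega_H,\qquad w_t=u,\ \ \partial_{\mathbf n}w=\partial_{\mathbf n}u\ \text{on }\Gamma,
$$
with Dirichlet conditions on $\partial\Omega$.

Let $z=w_t$ on $\Omega_W$ and $z=u$ on $\Omega_H$. The system becomes $\dot U=AU+f$ for $U=(w,z)$ in
$$
H=H^1_{\Gamma_W}(\Omega_W)\times L^2(\Omega),\qquad \|U\|^2=\|\nabla w\|_{\Omega_W}^2+\|z\|_\Omega^2 .
$$
Subscripts indicate $L^2$ norms and inner products. We have $U\in D(A)$ and $AU=(z|_{\Omega_W},q)$ when $z\in H^1_0(\Omega)$, $q\in L^2(\Omega)$ and
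$$
\langle\nabla w,\nabla\varphi\rangle_{\Omega_W}+\langle\nabla z,\nabla\varphi\rangle_{\Omega_H}=-\langle q,\varphi\rangle_\Omega\qquad\text{for all }\varphi\in H^1_0(\Omega).
$$
The operator $A$ generates a strongly stable contraction semigroup $S(t)$ [ZZ]. For real $\lambda$ put
$$
\sigma(\lambda)=\inf\{\|(i\lambda-A)U\|:U\in D(A),\ \|U\|=1\},\qquad r(\lambda)=1/\sigma(\lambda).
$$
The function $\sigma$ is even and $1$-Lipschitz. It is positive for $\lambda\ne0$ by Lemma 2.2. Since boundary points of the spectrum are approximate eigenvalues, it follows that $r(\lambda)=\|(i\lambda-A)^{-1}\|$ for $\lambda\neq0$.

For a period $T$ we always write $\omega=2\pi/T$. The *loss exponent* is
$$
\ell(T)=\limsup_{n\to\infty}\frac{\log(1+r(n\omega))}{\log n}\in[0,\infty].
$$
The periods of infinite derivative loss in [MSW] form the set $\mathcal R_\infty=\{T:\ell(T)=\infty\}$; see [MSW, Remark 2.3].

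A *forcing* is a function $f(t)=\sum_{n\ne0}f_ne^{in\omega t}$ with $f_n\in H$ and $\sum\|f_n\|^2<\infty$. We omit the time average, which gives a stationary problem independent of $T$. We write $f\in H^s_\#$ if $\sum|n|^{2s}\|f_n\|^2<\infty$. A *wave forcing* has the form $(0,f_W\mathbf 1_{\Omega_W})$. Set
$$
U_f(t)=\int_0^tS(t-t')f(t')\,dt',\qquad \gamma(f)=\limsup_{t\to\infty}\frac{\log(1+\|U_f(t)\|)}{\log t}\in[0,1].
$$
We call $f$ *resonant* if $U_f$ is unbounded. Changing the initial data affects neither resonance nor the growth exponent $\gamma(f)$.

For $c>0$ and $p=(p_2,\dots,p_d)\in(0,\infty)^{d-1}$ let
$$
\mathcal C_{c,p}=\Big\{\frac{x_1^2}{\cosh^2p_2}+\frac{x_2^2}{\sinh^2p_2}<c^2\Big\}\times\prod_{j=3}^d\big(0,\pi c/\sqrt{p_j}\big).
$$
A geometry is an *ellipse configuration of shape $p$* if $\Gamma$ contains a smooth open patch and, after a rigid motion, $\Omega_W$ coincides with some $\mathcal C_{c,p}$ in a slab $\{|x_1|<c\varepsilon_0\}$ whose closure misses $\Gamma$. For $d=2$ this is [MSW, Definition 5.1], and the shape encodes only the eccentricity $1/\cosh p_2$. Products with boxes give examples for $d\ge3$.

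### 1.2 Previous results

Under geometric control or graph-type conditions, every period has finite loss [MMSW, GMW, LR].

For ellipses, the best result is the main theorem of Muha, Schwarzacher and Webster [MSW, Theorems 2.5 and 5.2]. In every planar ellipse configuration, $\mathcal R_\infty$ is a dense $G_\delta$ set, and each $T\in\mathcal R_\infty$ admits a $C^\infty$ resonant forcing. They also exhibit a dense $G_\delta$ *subset* of $\mathcal R_\infty$ of measure zero. They leave open whether $\mathcal R_\infty$ can have positive measure "for this or any geometry", and they obtain no growth rate for the ellipse [MSW, Remark 5.11 and Section 6].

Two related results concern other equations. For obstacle scattering, Lafontaine, Spence and Wunsch [LSW] bound the cut-off resolvent by $\lambda^{5d/2+\varepsilon}$ outside a frequency set of small measure, and leave the sharp exponent open. For the undamped wave equation on a torus, exceptional periods are studied through metric Diophantine approximation in [BDKL].

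### 1.3 New results

**Theorem 1 (every geometry).** *In every geometry the following hold.*

*(a) For almost every $T$ and every $\varepsilon>0$,*
$$r(n\omega)\le C_{T,\varepsilon}\,n^d(\log n)^{1+\varepsilon}\qquad(n\ge2).$$
*For these $T$, every $f\in H^s_\#$ with $s>d$ has a $T$-periodic solution.*

*(b) For every $\alpha\ge d$, we have $\dim_{\rm H}\{T:\ell(T)\ge\alpha\}\le\dfrac{d+1}{\alpha+1}$. In particular $\dim_{\rm H}\mathcal R_\infty=0$.*

This answers the positive-measure question negatively. The exponent $d$ in (a) and the bound in (b) are both sharp.

**Theorem 2 (ellipses).** *(a) There is a null set of shapes such that every ellipse configuration of any other shape has the following two properties.*

- *For almost every $T$, $\limsup_n n^{-d}r(n\omega)=\infty$ and $\ell(T)=d$. For these $T$, the space $H^s_\#$ contains a resonant forcing if and only if $s\le d$.*
- *For every $\alpha\in[d,\infty)$ and every nonempty open interval $I\subset(0,\infty)$,*
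$$\dim_{\rm H}\{T\in I:\ell(T)=\alpha\}=\frac{d+1}{\alpha+1}.$$

*(b) In every ellipse configuration, $\ell(T)\ge1$ for almost every $T$. Moreover $\dim_{\rm H}\{T\in I:\ell(T)\ge\alpha\}\ge2/(\alpha+1)$ for every $\alpha\in[1,\infty)$ and every such $I$.*

**Theorem 3 (growth).** *(a) In every geometry, for all $T>0$ and $s>0$,*
$$\max_{f\in H^s_\#}\gamma(f)=\max\{0,\,1-s/\ell(T)\}.$$

*(b) For every $T\in\mathcal R_\infty$ there is a forcing that is $C^\infty$ in time with $\gamma(f)=1$.*

*(c) In every planar ellipse configuration there is a dense $G_\delta$ set of periods at which, for every $\gamma_0<1$, some forcing that is real-analytic in time has $\gamma(f)\ge\gamma_0$.*

*In all three parts, the forcing attaining the stated growth can be chosen to be a wave forcing.*

Part (b) upgrades the unboundedness in the main theorem of [MSW] to growth $t^{1-o(1)}$ along a sequence of times, at every period covered by that theorem. The exponent is optimal, since $\|U_f(t)\|=o(t)$ always [MSW, Corollary 3.2]. We do not prove a lower bound valid at all large times, and we do not know whether the null set in Theorem 2(a) is empty.

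The statements about forcings in Theorems 1 and 2 follow from the resolvent statements and Proposition 5.1(i).

## 2. Counting quasimodes: proof of Theorem 1

Although $A$ is not normal, dissipativity makes quasimodes at separated real frequencies almost orthogonal. The resulting lemma is similar in spirit to the weak-$L^1$ resolvent bounds for dissipative operators in [AENSS].

**Lemma 2.1.** *Let $B$ be a dissipative operator on a Hilbert space, $P$ an orthogonal projection of rank $M$, and $\delta>0$. Let $\lambda_1<\dots<\lambda_N$ be real numbers with gaps at least $\delta$. Suppose that unit vectors $x_j\in D(B)$ satisfy*
$$\|(i\lambda_j-B)x_j\|\le\delta,\qquad\|Px_j\|\ge\tfrac12 .$$
*Then $N\le864M$.*

*Proof.* The Hermitian form $\mathfrak d(x,y)=-\langle Bx,y\rangle-\langle x,By\rangle$ is nonnegative. Writing $Bx_j=i\lambda_jx_j+e_j$ gives
$$
\mathfrak d(x_j,x_k)=-i(\lambda_j-\lambda_k)\langle x_j,x_k\rangle-\langle e_j,x_k\rangle-\langle x_j,e_k\rangle .
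$$
Thus $\mathfrak d(x_j,x_j)\le2\delta$, and Cauchy–Schwarz for $\mathfrak d$ gives $|\mathfrak d(x_j,x_k)|\le2\delta$. For $j\ne k$ it follows that
$$|\langle x_j,x_k\rangle|\le\frac{4\delta}{|\lambda_j-\lambda_k|}\le\frac4{|j-k|}.$$
The operator $G=\sum_j\langle\cdot,x_j\rangle x_j$ therefore satisfies
$$
\|G\|_{\rm HS}^2=\sum_{j,k}|\langle x_j,x_k\rangle|^2\le N\Big(1+32\cdot\frac{\pi^2}6\Big)\le54N .
$$
Hence $N/4\le\operatorname{tr}(PG)\le\|P\|_{\rm HS}\|G\|_{\rm HS}\le\sqrt{54MN}$. ∎

**Lemma 2.2.** *Let $\lambda>0$ and $0<\delta\le1$. If $U=(w,z)\in D(A)$ is a unit vector with $\|(i\lambda-A)U\|\le\delta$, then*
$$
\big|2\|z\|_\Omega^2-1\big|\le\delta/\lambda,\qquad\|\nabla z\|^2_{\Omega_H}\le\delta,\qquad\|\nabla z\|_{\Omega_W}\le\lambda+1. \tag{2.1}
$$
*If $\lambda\ge1$, then also $\|z\|^2_{\Omega_H}\le C\delta$, with $C$ depending only on $\Omega_H$. Moreover $\sigma(\lambda)>0$ for every $\lambda>0$.*

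*Proof.* Write $(i\lambda-A)U=(g_1,g_2)$. Then $z=i\lambda w-g_1$ on $\Omega_W$, which gives the third bound. For $\varphi\in H_0^1(\Omega)$,
$$
i\lambda\langle z,\varphi\rangle_\Omega+\langle\nabla w,\nabla\varphi\rangle_{\Omega_W}+\langle\nabla z,\nabla\varphi\rangle_{\Omega_H}=\langle g_2,\varphi\rangle_\Omega. \tag{2.2}
$$
Taking $\varphi=z$ yields
$$
i\lambda\big(\|z\|_\Omega^2-\|\nabla w\|_{\Omega_W}^2\big)+\|\nabla z\|_{\Omega_H}^2=\langle g_2,z\rangle_\Omega+\langle\nabla w,\nabla g_1\rangle_{\Omega_W}.
$$
The right side has modulus at most $\delta$. The imaginary and real parts give the first two bounds.

Fix a real $\varphi\in C_c^\infty(\Omega_H)$ of integral $1$. For $\lambda\ge1$, (2.2) gives $|\int z\varphi|\le C\sqrt\delta$. Poincaré's inequality on $\Omega_H$ then gives $\|z\|_{\Omega_H}\le C\sqrt\delta$.

Finally suppose $\sigma(\lambda)=0$, and take unit vectors $(w_k,z_k)$ with errors tending to $0$. By (2.1), a subsequence of $z_k$ converges weakly in $H^1_0(\Omega)$ and strongly in $L^2(\Omega)$. Its limit $z$ has $\|z\|_\Omega^2=1/2$ and $\nabla z=0$ on $\Omega_H$. Also $w_k\rightharpoonup z/(i\lambda)$ in $H^1(\Omega_W)$. Passing to the limit in (2.2) gives $-\Delta z=\lambda^2z$ in $\Omega$. So $z$ is analytic and vanishes on $\Omega_H$. Hence $z=0$, a contradiction. ∎

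**Proposition 2.3.** *For $\Lambda\ge4$ and $0<\delta\le1$, the set $\{\lambda\in[4,\Lambda]:\sigma(\lambda)<\delta\}$ is covered by at most $C\Lambda^d$ intervals of length $2\delta$. The constant $C$ depends only on $\Omega$.*

*Proof.* Let $\Pi$ be the spectral projection of the Dirichlet Laplacian of $\Omega$ onto $[0,16\Lambda^2]$. Comparison with a cube containing $\Omega$ shows that its rank is at most $C\Lambda^d$. Put $P(w,z)=(0,\Pi z)$.

For $\lambda$ in the set, choose a unit vector $U=(w,z)$ with $\|(i\lambda-A)U\|\le\delta$. By (2.1), $\|z\|_\Omega^2\ge3/8$ and $\|\nabla z\|_\Omega^2\le(\lambda+1)^2+1\le2\Lambda^2$. Thus $\|(1-\Pi)z\|_\Omega^2\le1/8$, and so $\|PU\|\ge1/2$.

By Lemma 2.1, every $\delta$-separated subset has at most $C\Lambda^d$ points. The closed intervals of radius $\delta$ around a maximal such subset form the cover. ∎

**Proof of Theorem 1.** The map $T\mapsto\omega$ is locally bi-Lipschitz, so we may work with $\omega$ in a compact interval $J\subset(0,\infty)$. Put
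$$B_N(\delta)=\{\omega\in J:\sigma(n\omega)<\delta\text{ for some integer }n\in[N,2N)\}.$$
For large $N$, Proposition 2.3 shows that $B_N(\delta)$ is covered by $CN^{d+1}$ intervals of length $2\delta/N$.

(a) Take $N=2^j$ and $\delta=N^{-d}j^{-1-\varepsilon}$. Then $|B_N(\delta)|\le Cj^{-1-\varepsilon}$. The Borel–Cantelli lemma gives the bound for almost every $\omega$ and all large $n$. The remaining values $r(n\omega)$ are finite by Lemma 2.2. Now let $\varepsilon$ run through a sequence tending to $0$.

(b) Let $0<\alpha'<\alpha$. If $\ell(T)\ge\alpha$, then $\omega\in B_N(N^{-\alpha'})$ for infinitely many $N=2^j$. The sum of the $\beta$-th powers of the covering lengths at level $N$ is at most $CN^{d+1-\beta(\alpha'+1)}$. This is summable over $j$ when $\beta>(d+1)/(\alpha'+1)$. Let $\alpha'\uparrow\alpha$. ∎

## 3. A $d$-parameter family of quasimodes

The construction in [MSW] uses one branch of bouncing-ball modes, with about $\Lambda$ frequencies below $\Lambda$. To match Proposition 2.3 we need about $\Lambda^d$ frequencies. We use the full family of such modes, which goes back to Keller and Rubinow [KR], and track its dependence on the shape.

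Let $\mathbb L=\mathbb Z^d+(\frac12,0,\dots,0)$.

**Proposition 3.1.** *Fix $\varepsilon_0>0$, an integer $K\ge2$, a shape $p^0$ and $\omega^0>0$. There are $v^0\in(0,\infty)^d$ and a smooth function $\Phi(v,p,\tau)$, defined near $(v^0,p^0,0)$, with the following properties.*

*(P1) $\Phi(v^0,p^0,0)=\omega^0$ and $\partial_\tau\Phi(v,p,0)\equiv0$.*

*(P2) The map $v\mapsto(\Phi,\nabla_p\Phi)(v,p^0,0)\in\mathbb R^d$ has invertible differential at $v^0$.*

*(P3) Let $k\in\mathbb L$ and $n\in\mathbb N$, with $(k/n,p,1/n)$ close enough to $(v^0,p^0,0)$. Put $\lambda=n\Phi(k/n,p,1/n)$. Then every ellipse configuration with parameters $c,p,\varepsilon_0$ satisfies*
$$c\,\sigma(\lambda/c)\le Cn^{-K},$$
*where $C$ is independent of $k,n,p$.*

*Proof.* **Step 1: reduction to the Laplacian.** Let $\phi\not\equiv0$ be smooth on $\overline{\mathcal C_{c,p}}$, zero on $\partial\mathcal C_{c,p}$, and supported in the slab. Extend it by zero. For $\lambda>0$, the vector $U=(\phi,i\lambda\phi)$ lies in $D(A)$, and $(i\lambda-A)U=(0,-(\Delta+\lambda^2)\phi)$, with the Laplacian taken in $\Omega_W$. Hence
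$$
\sigma(\lambda)\le\frac{\|(\Delta+\lambda^2)\phi\|_{\Omega_W}}{\lambda\|\phi\|_{\Omega_W}}. \tag{3.1}
$$
By dilating $\phi$, it suffices to treat $c=1$.

In the first two variables use the conformal coordinates $x_1+ix_2=\sin(\eta+i\xi)$, with $|\eta|<\pi/2$ and $|\xi|\le p_2$. Then $x_1=\sin\eta\cosh\xi$, the curves $\xi=\pm p_2$ lie on the boundary of the ellipse, and
$$
\partial_{x_1}^2+\partial_{x_2}^2=(\cosh^2\xi-\sin^2\eta)^{-1}(\partial_\xi^2+\partial_\eta^2). \tag{3.2}
$$
Fix $\eta_0\in(0,\pi/4]$ such that $\sin\eta_0\cosh p_2<\varepsilon_0$ for $p$ near $p^0$. The region $|\eta|\le\eta_0$ then lies in the slab.

**Step 2: the angular factor.** Choose $V\in C^\infty(\mathbb R)$ equal to $\sin^2\eta$ for $|\eta|\le\pi/4$, at least $1/2$ elsewhere, and equal to $1$ for large $|\eta|$. Put
$$
a_0(E)=\frac1\pi\int_{V<E}\sqrt{E-V(\eta)}\,d\eta=\frac E\pi\int_{-1}^1\sqrt{\frac{1-y^2}{1-Ey^2}}\,dy\qquad(0<E<\tfrac12).
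$$
The second formula shows that $a_0$ is smooth across $E=0$, with $a_0'>0$ and $a_0(E)=E/2+O(E^2)$.

We use the Bohr–Sommerfeld rule to all orders for a single well [HR, CdV], in the following truncated form.

> There are smooth functions $a_j$ on $(0,\frac12)$, $j\ge2$, with this property. Put $a(E;h)=a_0(E)+\sum_{j=2}^Kh^ja_j(E)$. If $h>0$ is small, $E$ lies in a fixed compact subset of $(0,\frac12)$, and $a(E;h)\in h(\mathbb Z+\frac12)$, then $-h^2\partial_\eta^2+V$ has an eigenvalue $E+O(h^{K+1})$ on $L^2(\mathbb R)$.

Restrict $E$ to a compact subset of $(0,\sin^2(\eta_0/4))$. The region $|\eta|\ge\eta_0/4$ is then classically forbidden. By the standard Agmon estimate, the normalized eigenfunction is $O(h^\infty)$ in $H^1(\{|\eta|\ge\eta_0/2\})$. Cutting it off gives $G\in C_c^\infty(-\eta_0,\eta_0)$ with
$$
\|G\|_{L^2}\asymp1,\qquad\|h^2G''+(E-\sin^2\eta)G\|_{L^2}=O(h^{K+1}). \tag{3.3}
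$$

**Step 3: the radial factor.** Let $Q(\xi)=\cosh^2\xi-E\ge\frac12$. For a positive smooth function $\theta$, the function
$$F(\xi)=\theta(\xi)^{-1/2}\sin\Big(h^{-1}\int_{-p_2}^\xi\theta\Big)$$
satisfies
$$h^2F''+QF=\big[Q-\theta^2+h^2\theta^{1/2}(\theta^{-1/2})''\big]F.$$
Take $\theta=\theta_0+\sum_{j=2}^Kh^j\theta_j(\xi,E)$ with $\theta_0=\sqrt Q$. The bracket has no terms of order $h^0$ or $h^1$. For $2\le j\le K$, its coefficient of $h^j$ is $-2\theta_0\theta_j$ plus an expression in the earlier $\theta_i$. So smooth $\theta_j$ can be chosen recursively to make the bracket $O(h^{K+1})$.

Put
$$b(E,p_2;h)=\frac1\pi\int_{-p_2}^{p_2}\theta\,d\xi,\qquad b_0(E,p_2)=b(E,p_2;0).$$
If $b(E,p_2;h)\in h\mathbb Z$ and $h$ is small, then
$$
F(\pm p_2)=0,\qquad\|F\|_{L^2}\asymp1,\qquad\|h^2F''+QF\|_{L^2}=O(h^{K+1}). \tag{3.4}
$$

**Step 4: the function $\Phi$.** Fix $E^0\in(0,\sin^2(\eta_0/4))$, to be taken small in Step 5. Choose positive $\nu^0,v^0_3,\dots,v_d^0$ with $(\nu^0)^2+\sum_{j\ge3}p_j^0(v_j^0)^2=(\omega^0)^2$. Set $v_1^0=\nu^0a_0(E^0)$ and $v_2^0=\nu^0b_0(E^0,p_2^0)$. Consider the equations
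$$
\nu\,a(E;\tau/\nu)=v_1,\qquad\nu\,b(E,p_2;\tau/\nu)=v_2. \tag{3.5}
$$
At $\tau=0$, their Jacobian in $(\nu,E)$ is $\nu(a_0\partial_Eb_0-a_0'b_0)$. This is negative because $a_0,a_0',b_0>0>\partial_Eb_0$. The implicit function theorem gives solutions $(\nu,E)$ near $(\nu^0,E^0)$, smooth in $(v_1,v_2,p_2,\tau)$. Define
$$\Phi(v,p,\tau)=\Big(\nu^2+\sum_{j\ge3}p_jv_j^2\Big)^{1/2}.$$
Since (3.5) has no term linear in $\tau$, (P1) holds.

For $v=k/n$, $\tau=1/n$ and $h=1/(n\nu)$, equations (3.5) read $a=hk_1$ and $b=hk_2$. These are the quantization conditions of Steps 2 and 3. Put
$$\phi=F(\xi)G(\eta)\prod_{j\ge3}\sin(\sqrt{p_j}\,k_jx_j).$$
We have $\lambda^2=h^{-2}+\sum_{j\ge3}p_jk_j^2$. So (3.2)–(3.4) give $\|\phi\|\asymp1$ and $\|(\Delta+\lambda^2)\phi\|=O(h^{K-1})$. As $\lambda\asymp h^{-1}\asymp n$, (P3) follows from (3.1).

**Step 5: nondegeneracy.** Set $\tau=0$. Differentiating (3.5) in $p_2$ at fixed $v$ and eliminating $\partial_{p_2}E$ gives
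$$
\partial_{p_2}\log\nu=m(E,p_2):=-\frac{\frac2\pi\sqrt{\cosh^2p_2-E}}{b_0-(a_0/a_0')\,\partial_Eb_0}.
$$
The function $m$ is smooth across $E=0$. Since $a_0/a_0'=E+O(E^2)$, the denominator has value $\frac2\pi\sinh p_2$ and zero $E$-derivative at $E=0$. Hence
$$\partial_Em(0,p_2)=\frac1{\sinh2p_2}>0.$$
Choose $E^0$ so small that $\partial_Em(E^0,p_2^0)>0$.

As $\Phi>0$, it suffices to prove (P2) with $\Phi^2$ in place of $\Phi$. We have
$$
(\Phi^2,\nabla_p\Phi^2)=\Big(\nu^2+\sum_{j\ge3}p_jv_j^2,\ \ 2\nu^2m(E,p_2),\ \ v_3^2,\dots,v_d^2\Big).
$$
In the local coordinates $(\nu,E,v_3,\dots,v_d)$, its Jacobian determinant is $4\nu^3\,\partial_Em\prod_{j\ge3}2v_j\ne0$. ∎

## 4. Approximation by quasi-frequencies: proof of Theorem 2

The next lemma uses the $L^2$ transversality method of Marstrand's projection theorem; compare [PS].

**Lemma 4.1.** *Let $\Phi$ satisfy (P1) and (P2). There are arbitrarily small open cubes $\mathcal V\ni v^0$ and $\mathcal P\ni p^0$, and an open interval $J\ni\omega^0$, with the following property. For almost every $p\in\mathcal P$, almost every $\omega\in J$ and every $\varepsilon>0$, the inequality*
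$$
|\omega-\Phi(k/n,p,1/n)|<\varepsilon n^{-d-1} \tag{4.1}
$$
*has infinitely many solutions $(k,n)\in\mathbb L\times\mathbb N$ with $k/n\in\mathcal V$.*

*Proof.* Let $\Theta$ be the map in (P2). Choose $\mathcal V$ small and $c_0>0$ such that
$$|\Theta(v)-\Theta(v')|_\infty\ge3c_0|v-v'|\qquad(v,v'\in\mathcal V).$$
By (P2), $\nabla_v\Phi\ne0$ near the base point. So for small $\mathcal V$, $\mathcal P$ and $J$, each map $\Phi(\cdot,p,0)$ with $p\in\mathcal P$ is a submersion on $\mathcal V$ whose image contains $J$.

For large $N$ put $\rho=N^{-d-1}$ and
$$\mathcal X_N=\{(k,n)\in\mathbb L\times\mathbb N:N\le n<2N,\ k/n\in\mathcal V\}.$$
For $X=(k,n)$ write $v_X=k/n$ and $y_X(p)=\Phi(v_X,p,1/n)$.

**Step 1: close pairs of rational points.** We claim that, for $R>0$,
$$
\#\{(X,X')\in\mathcal X_N^2:|v_X-v_{X'}|\le R\}\le C\big(N^{d+1}+N^{2d+2}R^d\big). \tag{4.2}
$$
Fix $n,n'$ with greatest common divisor $g$. In each coordinate, $2k_jn'-2k_j'n$ is a multiple of $g$ of size at most $8N^2R$. It therefore takes $O(1+N^2R/g)$ values. Each value comes from $O(g)$ integer pairs $(2k_j,2k_j')$ of size $O(N)$, because two solutions differ by a multiple of $(n/g,n'/g)$.

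So there are $O((g+N^2R)^d)$ choices of $(k,k')$. At most $(2N/g)^2$ pairs $(n,n')$ have greatest common divisor $g$. Summing over $g\le2N$ and using $d\ge2$ proves (4.2).

**Step 2: transversality.** We claim that, for a large constant $C_0$ and a small fixed cube $\mathcal P$,
$$
|\{p\in\mathcal P:|y_X(p)-y_{X'}(p)|\le2\rho\}|\le C\rho/R\qquad\text{if }R:=|v_X-v_{X'}|\ge C_0N^{-2}. \tag{4.3}
$$
By (P1), $\Phi(v,\cdot,1/n)-\Phi(v,\cdot,0)$ is $O(N^{-2})$ in $C^2$. For large $C_0$, the function $\psi=(y_X-y_{X'})/R$ therefore satisfies
$$\|\psi\|_{C^2}\le C,\qquad|(\psi,\nabla\psi)(p^0)|_\infty\ge2c_0,$$
uniformly in $N,X,X'$.

Shrink $\mathcal P$, depending only on these two constants. Then one of the functions $|\psi|,|\partial_{p_2}\psi|,\dots,|\partial_{p_d}\psi|$ is at least $c_0$ throughout $\mathcal P$. If it is $|\psi|$, the set $\{|\psi|\le t\}$ is empty for $t<c_0$. If it is a derivative, this set meets each line in the corresponding direction in length at most $2t/c_0$. In both cases $|\{p\in\mathcal P:|\psi|\le t\}|\le Ct$ for all $t>0$. This proves (4.3).

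**Step 3: few coincidences for almost every shape.** Let $D_N(p)$ be the number of pairs in $\mathcal X_N^2$ with $|y_X(p)-y_{X'}(p)|\le2\rho$. By (4.2), there are $O(N^{d+1})$ pairs with $|v_X-v_{X'}|\le C_0N^{-2}$. Group the other pairs by dyadic distance $R$, with $N^{-2}\lesssim R\lesssim1$. By (4.2) and (4.3),
$$
\int_{\mathcal P}D_N(p)\,dp\le CN^{d+1}+C\sum_{R}\frac\rho R\big(N^{d+1}+N^{2d+2}R^d\big)\le CN^{d+1}.
$$
Here we used $\sum R^{-1}\le CN^2$ and $\sum R^{d-1}\le C$. By Fatou's lemma,
$$
\liminf_{N\to\infty}\rho\,D_N(p)<\infty\qquad\text{for almost every }p\in\mathcal P. \tag{4.4}
$$

**Step 4: full measure.** Fix such a $p$ and $\varepsilon\in(0,1)$. Put
$$\Sigma_N(\omega)=\#\{X\in\mathcal X_N:|\omega-y_X(p)|<\varepsilon\rho\}.$$
Then $\|\Sigma_N\|_{L^2(\mathbb R)}^2\le2\rho D_N(p)$. By (4.4), a subsequence of $\Sigma_N$ converges weakly in $L^2$ to some $\Sigma$. For $\chi\in C_c(\mathbb R)$, convergence of Riemann sums gives
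$$
\int\Sigma_N\chi\,d\omega\longrightarrow2\varepsilon\,\frac{2^{d+1}-1}{d+1}\int_{\mathcal V}\chi(\Phi(v,p,0))\,dv .
$$
Thus $\Sigma\,d\omega$ is a positive multiple of the image of Lebesgue measure on $\mathcal V$ under a submersion whose range contains $J$. Hence $\Sigma>0$ almost everywhere on $J$.

Let $Z_M$ be the set of $\omega\in J$ with $\Sigma_N(\omega)=0$ for all $N\ge M$. Weak convergence gives $\int_{Z_M}\Sigma=0$, so $|Z_M|=0$. Therefore almost every $\omega\in J$ has $\Sigma_N(\omega)\ge1$ for infinitely many $N$. Since $n<2N$, this gives (4.1) with $2^{d+1}\varepsilon$ in place of $\varepsilon$. Let $\varepsilon$ run through a sequence tending to $0$. ∎

We also need the Mass Transference Principle of Beresnevich and Velani [BV, Theorem 2]. Here $\mathcal H^\beta$ denotes Hausdorff measure.

> Let $J$ be an open interval, $0<\beta<1$, $y_i\in\mathbb R$ and $0<\rho_i\to0$. Suppose that almost every $\omega\in J$ satisfies $|\omega-y_i|\le\rho_i^\beta$ for infinitely many $i$. Then the set of $\omega$ with $|\omega-y_i|\le\rho_i$ for infinitely many $i$ has infinite $\mathcal H^\beta$-measure in every nonempty open subinterval of $J$.

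The statement in [BV] has $J=\mathbb R$. The local form follows by adding intervals, centred outside $J$ and with radii tending to $0$, that cover $\mathbb R\setminus J$ infinitely often.

**Proof of Theorem 2.** Replacing $\sigma$ by the $1$-Lipschitz function $c\,\sigma(\cdot/c)$ only rescales the periods and constants. So we use (P3) with $c=1$.

*(a)* Fix $K\ge2$ and $\varepsilon_0\in\{1,\frac12,\frac13,\dots\}$. Proposition 3.1 and Lemma 4.1 attach to each point $(p^0,\omega^0)\in(0,\infty)^d$ a function $\Phi$ and a neighbourhood $\mathcal P\times J$. Countably many of these neighbourhoods cover $(0,\infty)^d$. Discard their exceptional sets of $p$, for all $K$ and $\varepsilon_0$. This removes a single null set of shapes.

Take a configuration with any remaining shape $p$. We may narrow its slab so that $1/\varepsilon_0\in\mathbb N$. For each $K$, the intervals $J$ whose cube $\mathcal P$ contains $p$ cover $(0,\infty)$. On each of them, (P3) and the Lipschitz property give
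$$
\sigma(n\omega)\le Cn^{-K}+n\,|\omega-\Phi(k/n,p,1/n)|\qquad(k/n\in\mathcal V,\ n\text{ large}). \tag{4.5}
$$
Take $K>d$. By (4.1) and (4.5), $\liminf_n n^d\sigma(n\omega)=0$ for almost every $\omega$. Together with Theorem 1(a), this proves the first assertion and the case $\alpha=d$ of the second.

Now let $\alpha>d$, $K\ge\alpha$ and $\beta=(d+1)/(\alpha+1)$. Apply the Mass Transference Principle with centres $\Phi(k/n,p,1/n)$ and radii $n^{-\alpha-1}$. Its hypothesis is (4.1) with $\varepsilon=1$. By (4.5), each point of the resulting set satisfies $\sigma(n\omega)\le Cn^{-\alpha}$ for infinitely many $n$. Hence $\{\ell\ge\alpha\}$ has infinite $\mathcal H^\beta$-measure in every nonempty open interval.

By Theorem 1(b), the set $\{\ell>\alpha\}=\bigcup_j\{\ell\ge\alpha+1/j\}$ has $\mathcal H^\beta$-measure zero. So $\{\ell=\alpha\}$ has dimension at least $\beta$ in every such interval. Theorem 1(b) gives the reverse inequality.

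*(b)* Apply Proposition 3.1 at the shape $p^0=p$ of the configuration, with $\omega^0=1$ and $K\ge\max\{\alpha,2\}$. Choose $k^*\in\mathbb L$ and $n^*\in\mathbb N$ with $v^*=k^*/n^*$ close to $v^0$. For odd $j$ we have $jk^*\in\mathbb L$. By (P1) and (P3), for large odd $j$,
$$
\lambda_j:=jn^*\Phi\big(v^*,p,1/(jn^*)\big)=j\lambda_*+O(1/j),\qquad\sigma(\lambda_j)\le Cj^{-K},
$$
where $\lambda_*=n^*\Phi(v^*,p,0)>0$.

Let $J$ be an open interval with compact closure in $(0,\infty)$, and let $\omega\in J$ with $\omega/\lambda_*$ irrational. Consecutive continued fraction convergents have coprime numerators. So infinitely many convergents $j/n$ of $\omega/\lambda_*$ have $j$ odd. For these, $|\omega-\lambda_j/n|\le C_Jn^{-2}$, and hence $\sigma(n\omega)\le C/n$. Thus $\ell\ge1$ almost everywhere.

For $\alpha>1$ put $\beta=2/(\alpha+1)$. Apply the Mass Transference Principle with centres $\lambda_j/n$, where $j$ is odd and $j\lambda_*/n\in J$, and radii $(C_Jn^{-2})^{1/\beta}$. On the resulting set, $\sigma(n\omega)\le Cn^{-\alpha}$ for infinitely many $n$. ∎

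## 5. Growth of forced solutions: proof of Theorem 3

Fix any geometry and any $T$, and write $r_n=r(n\omega)$. Let $\mu_n\ge1$, $n\in\mathbb N$, be weights tending to infinity. Let $\mathcal F_\mu$ be the Hilbert space of forcings with
$$\|f\|_\mu^2=\sum_{n\neq0}\mu_{|n|}^2\|f_n\|^2<\infty,$$
and put
$$L=\limsup_{n\to\infty}\frac{\log(1+r_n)}{\log\mu_n}.$$

**Proposition 5.1.** *(i) If $r_n/\mu_n$ is bounded, every $f\in\mathcal F_\mu$ has a $T$-periodic mild solution and is not resonant. Otherwise $\mathcal F_\mu$ contains a resonant wave forcing.*

*(ii) $\max_{f\in\mathcal F_\mu}\gamma(f)=\max\{0,1-1/L\}$, and a wave forcing attains the maximum.*

*Proof.* **Upper bounds.** A trigonometric polynomial $f$ has the periodic solution $Y=\sum e^{in\omega t}(in\omega-A)^{-1}f_n$. By contractivity, $\|Y(t)\|\le\|Y(t')\|+\int_0^T\|f\|$ for $t'\in[t-T,t]$. Averaging in $t'$ and using Parseval's identity gives
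$$
\sup_t\|Y(t)\|^2\le C_T\sum(1+r_n)^2\|f_n\|^2. \tag{5.1}
$$
Also $U_f(t)=Y(t)-S(t)Y(0)$. The first statement of (i) follows by density.

Let $t\ge1$. Apply (5.1) to the modes with $1+r_n\le t$. For the sum $g$ of the remaining modes, use
$$\|U_g(t)\|\le\int_0^t\|g\|\le(t+T)\Big(\sum\|g_n\|^2\Big)^{1/2}.$$
By density, every forcing satisfies
$$
\|U_f(t)\|^2\le C_T\sum\min\{t,1+r_n\}^2\|f_n\|^2 .
$$
If $L'>\max\{L,1\}$, then $1+r_n\le C\mu_n^{L'}$ for $n\ge1$. Hence $\min\{t,1+r_n\}\le Ct^{1-1/L'}\mu_n$, and $\gamma(f)\le1-1/L'$. This proves the upper bound in (ii) for $L<\infty$. For $L=\infty$ it is trivial.

**Lower bounds.** Suppose that $\lambda=n\omega\ge1$ and that $r_n$ is large. Choose a unit vector $x=(w,z)\in D(A)$ with $\|(i\lambda-A)x\|\le\delta:=2/r_n$. Lemma 2.2 gives $\|z\|_{\Omega_W}\ge1/2$. So the unit vector
$$y=(0,z\mathbf 1_{\Omega_W})/\|z\|_{\Omega_W}$$
satisfies $\langle y,x\rangle\ge1/2$.

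The contractions $S_\lambda(t)=e^{-i\lambda t}S(t)$ satisfy $\|S_\lambda(t)x-x\|\le t\delta$. Therefore
$$
\|S_\lambda(t)^*x-x\|^2\le2\operatorname{Re}\langle x,x-S_\lambda(t)x\rangle\le2t\delta .
$$
For $0\le t\le t_n:=r_n/64$ this gives
$$\operatorname{Re}\langle S_\lambda(t)y,x\rangle\ge\tfrac12-\sqrt{2t\delta}\ge\tfrac14.$$
Consider the wave forcing $f=e^{i\lambda t}y$. Since $U_f(t_n)=e^{i\lambda t_n}\int_0^{t_n}S_\lambda(t)y\,dt$, we obtain
$$
\|U_f(t_n)\|\ge t_n/4,\qquad\|f\|_\mu=\mu_n. \tag{5.2}
$$

Let $0\le\gamma_0<1$, and suppose that $r_n^{1-\gamma_0}/\mu_n\to\infty$ along a subsequence. Then $t_n\to\infty$ along it. By (5.2), the bounded operators $f\mapsto t_n^{-\gamma_0}U_f(t_n)$ have unbounded norms on the closed subspace of wave forcings in $\mathcal F_\mu$. By the Banach–Steinhaus theorem, a residual set of these forcings satisfies
$$\limsup_{t\to\infty}t^{-\gamma_0}\|U_f(t)\|=\infty .$$
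The case $\gamma_0=0$ completes (i).

If $L>1$, the hypothesis holds for every $\gamma_0\in[0,1-1/L)$. Intersecting the residual sets over rational $\gamma_0$ gives a wave forcing with $\gamma(f)\ge1-1/L$. If $L\le1$, the zero forcing attains the maximum. ∎

**Proof of Theorem 3.** (a) Take $\mu_n=n^s$, so that $L=\ell(T)/s$.

(b) Choose $n_1<n_2<\cdots$ with $r_{n_j}\ge n_j^{j^2}$. Put $\mu_n=n^j$ for $n_j\le n<n_{j+1}$, and $\mu_n=1$ for $n<n_1$. These weights grow faster than every power of $n$, so all elements of $\mathcal F_\mu$ are $C^\infty$ in time. Also $L=\infty$. Apply Proposition 5.1(ii).

(c) By [MSW, Corollary 5.4 and Proposition 5.10], a planar ellipse configuration has a dense $G_\delta$ set of periods with the following property: for some $c_1>0$, we have $r_n\ge e^{c_1n}$ for infinitely many $n$. Take $\mu_n=e^{c_1(1-\gamma_0)n}$. The elements of $\mathcal F_\mu$ extend holomorphically to a strip around the real time axis, and $L\ge1/(1-\gamma_0)$. Apply Proposition 5.1(ii). ∎
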